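\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hnum}{\#_\Sigma}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\chr}{char}

\title{Split plane sections on quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Degtyarev's conjecture that, apart from five known surfaces, a smooth
complex quartic has at most $48$ plane sections that split into lines. This
gives the sharp bound $50$ for real quartics. We also show that the overall
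maximum $72$ remains valid for singular quartics with finitely many lines, and
we find the maxima in characteristics $2$ and $3$. Finally, we show that a
smooth $K3$-surface of degree greater than $28$ can have a split hyperplane
section only in degree $30$ and characteristic $2$, where such a surface exists.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

If a plane cuts four lines on a smooth quartic $X\subset\PP^3$, every other
line on $X$ meets exactly one of the four. For this reason such planes have
been a basic tool in the study of lines on quartics since the work of
Segre~\cite{Segre}, see also~\cite{RS,DIS}. More generally, we say that a
hyperplane section of a surface $X$ of degree $2d$ is \emph{split} if it
consists of $2d$ distinct lines, and we denote the number of split sections by
$\Hnum(X)$.

\begin{problem}[I.~Dolgachev, see {\cite[Problem 1.1]{split}}]
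How large can $\Hnum(X)$ be for a quartic or, more generally, for a polarized
$K3$-surface $X$?
\end{problem}

For smooth complex $K3$-surfaces, the maxima were found by
Degtyarev~\cite[Theorem~1.2]{split}. He shows that split sections exist only if
$2d\le28$, and for $2d\ge6$ he enumerates all their configurations by
computer. For quartics there is no such enumeration. The maximum is $72$,
attained by Schur's quartic; the quartics with $60$ lines have $60$ split
sections; and all others have at most $59$, see~\cite[Theorem~3.1]{split}.
Degtyarev conjectured that, with one further exception, $59$ can be replaced
with $48$, see~\cite[Conjecture~3.3]{split}.

Our principal result is this conjecture. We use the notation of~\cite{DIS}, in
which the subscript is the number of lines and $X_{64}$ is Schur's quartic.

\begin{theorem}[see \S\,\ref{s.proof.main}]\label{th.main}
Up to projective equivalence, the number of split sections of a smooth complex
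quartic $X$ is as follows\/\textup:
\[
\begin{array}{c|cccc}
X&X_{64}&X_{60}',\ X_{60}'',\ \bar X_{60}''&Y_{56}&\text{\rm any other}\\\hline
\Hnum(X)&72&60&50&\le48
\end{array}
\]
The bound $48$ is sharp.
\end{theorem}

The quartics with more than $48$ lines were classified in~\cite{DR.quartics},
and their split sections were counted in~\cite{split}. What is new in
Theorem~\ref{th.main} is therefore the following statement. Its proof uses
neither a computer nor any classification.

\begin{theorem}[see \S\S\,\ref{s.heavy}--\ref{s.end}]\label{th.48}
Over any algebraically closed field, a smooth quartic with at most $48$ lines
has at most $48$ split sections.
\end{theorem}

It is observed in~\cite[Remark~3.2]{split} that $Y_{56}$ has $50$ real split
sections. We show that this is the maximum, even if the lines in a real section
are not required to be real.

\begin{corollary}[see \S\,\ref{s.real}]\label{cor.real}
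A smooth real quartic has at most $48$ real split sections unless it is
projectively equivalent over $\R$ to $Y_{56}$, which has $50$.
\end{corollary}

Next, we remove the smoothness hypothesis from the degree $4$ bound
of~\cite[Theorem~1.2]{split}.

\begin{theorem}[see \S\,\ref{S.singular}]\label{th.singular}
Let $X\subset\PP^3$ be a complex quartic, with arbitrary singularities, that
contains finitely many lines. Then $\Hnum(X)\le72$, with equality only for
Schur's quartic.
\end{theorem}

The last two theorems concern an algebraically closed field $\Bbbk$ of positive
characteristic. The first one combines Theorem~\ref{th.48} with the results
of~\cite{supersingular}. A $K3$-surface is called \emph{supersingular} if its
Picard rank is $22$.

\begin{theorem}[see \S\,\ref{s.char}]\label{th.char}
Let $X$ be a smooth quartic over $\Bbbk$. If $X$ is not supersingular, or if
$\chr\Bbbk=2$, then either $\Hnum(X)\le48$ or $X$ has the same configuration of
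lines as one of the five surfaces in Theorem~\ref{th.main}. The maximum of
$\Hnum(X)$ over all smooth quartics is $60$ if $\chr\Bbbk=2$ and $280$ if
$\chr\Bbbk=3$.
\end{theorem}

\begin{theorem}[see \S\,\ref{s.30}]\label{th.30}
Let $X\subset\PP^{d+1}$ be a smooth $K3$-surface of degree $2d>28$ over $\Bbbk$
that has a split hyperplane section. Then $2d=30$ and $\chr\Bbbk=2$, this
section contains all lines on $X$, and its dual graph is the Tutte--Coxeter
graph. Such a surface exists.
\end{theorem}

Some questions remain open. We do not enumerate the configurations of at most
$48$ split sections, and we do not know the maximum over singular quartics
alone. For supersingular quartics in characteristic at least $5$ we only have
$\Hnum(X)\le96$, which follows from~\eqref{eq.CS} below and the bound of $64$
lines in~\cite{RS}.

In \S\,\ref{S.split} we derive a few counting identities and outline the proof
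of Theorem~\ref{th.48}. Smooth quartics, singular quartics and positive
characteristic are treated in \S\,\ref{S.smooth}, \S\,\ref{S.singular} and
\S\,\ref{S.char}, respectively.

\section{Split plane sections}\label{S.split}

In this section, $X\subset\PP^3$ is a smooth quartic over an algebraically
closed field of any characteristic, and $h\in\NS(X)$ is the class of a plane
section.

\subsection{Preliminaries (see \cite{DIS,supersingular,split})}\label{s.prelim}
The lattice $\NS(X)$ is even and hyperbolic, and $h^2=4$. By the Riemann--Roch
theorem, the lines on $X$ can be identified with the classes $v$ such that
$v^2=-2$ and $v\cdot h=1$. They are the vertices of the \emph{Fano graph}
$\Gamma:=\Fn X$. Two distinct lines $u,v$ are adjacent if $u\cdot v=1$;
otherwise, $u\cdot v=0$.

The set $\Sigma$ of the four lines of a split section is called a
\emph{fragment} (an $h$-fragment in~\cite{split}). Plane sections of $X$ are
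reduced, and three pairwise intersecting lines are coplanar, since concurrent
lines lie in a tangent plane. Hence the fragments are the complete subgraphs of
$\Gamma$ on four vertices, each triangle lies in a fragment, and each edge lies
in at most one. A line outside a fragment $\Sigma$ meets exactly one line
of $\Sigma$. We use these facts without further mention.

For a line $a$, let $p(a)$ be the number of fragments containing $a$. Let
$Q(a)$ be the set of the neighbors of $a$ that share no fragment with $a$, and
put $q(a):=|Q(a)|$. The pair $(p(a),q(a))$ is the \emph{type} of $a$, and the
valency of $a$ is
\[
\val a=3p(a)+q(a).
\]
The relation $b\in Q(a)$ is symmetric, and it implies that $a$ and $b$ have no
common neighbors. For $S\subset\Gamma$, we write $p(S):=\sum_{a\in S}p(a)$ and
$q(S):=\sum_{a\in S}q(a)$.

We need two known results. The first one follows from the surjectivity of the
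period map and Saint-Donat's theorem. Neither is used in the proof of
Theorem~\ref{th.48}.

\begin{theorem}[see {\cite[\S\,3]{DIS}, \cite[\S\,3.2]{supersingular}}]\label{th.periods}
The lattice $\NS(X)$ contains no vector $e$ with $(e^2,e\cdot h)=(-2,0)$ or
$(0,2)$. Conversely, let $S\ni h$, $h^2=4$, be a hyperbolic lattice without such
vectors that embeds primitively into the $K3$-lattice. Then $(S,h)$ is the
polarized N\'eron--Severi lattice of a smooth complex quartic.
\end{theorem}

\begin{theorem}[see {\cite[Theorem 1.2]{DR.quartics}} and the proof of
{\cite[Theorem 3.1]{split}}]\label{th.large}
Let $X$ be a smooth complex quartic with more than $48$ lines. Then $\Hnum(X)$
equals $72$ for $X_{64}$, equals $60$ for $X_{60}'$, $X_{60}''$,
$\bar X_{60}''$, equals $50$ for $Y_{56}$, and is at most $48$ otherwise.
\end{theorem}

\subsection{Counting identities}\label{s.identities}
We put
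\[
n:=|\Gamma|,\qquad P:=\Hnum(X),\qquad \sigma:=\sum_{a\in\Gamma}a\in\NS(X).
\]
Note that $\sigma\cdot a=\val a-2$ for each line $a$. Summing over all
fragments, we get
\begin{equation}\label{eq.Ph}
\sum_{a\in\Gamma}p(a)\,a=Ph,\qquad\text{in particular,}\quad p(\Gamma)=4P.
\end{equation}

\begin{lemma}\label{lem.identities}
For each fragment $\Sigma$ and each line $a$, one has
\begin{gather}
\sigma=\bigl(p(\Sigma)-2\bigr)h-\sum_{v\in\Sigma}p(v)\,v
 +\sum_{v\in\Sigma}\ \sum_{v'\in Q(v)}v',\label{eq.sigma}\\
3p(\Sigma)+q(\Sigma)=n+8,\label{eq.Segre}\\
P+p(a)\bigl(p(a)+2\bigr)=p(Q(a))+\sum_{\Sigma'\ni a}p(\Sigma'),\label{eq.line}\\
12P+q(\Gamma)-2n=\sigma^2\le n^2/4.\label{eq.Hodge}
\end{gather}
\end{lemma}

\begin{proof}
The lines outside $\Sigma$ that meet $v\in\Sigma$ are those of $Q(v)$ and
$p(v)-1$ triples, each with the sum $h-v$. Adding these over $v\in\Sigma$, and
adding $\Sigma$ itself, we obtain~\eqref{eq.sigma}. Its product with $h$
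is~\eqref{eq.Segre}, which is Segre's count~\cite{Segre}. The product
of~\eqref{eq.Ph} with $a$ reads
\[
P=-2p(a)+p(Q(a))+\sum_{\Sigma'\ni a}\bigl(p(\Sigma')-p(a)\bigr),
\]
which is~\eqref{eq.line}. Finally, $\sigma^2=\sum_a(\val a-2)$, and the
inequality in~\eqref{eq.Hodge} is the Hodge index theorem.
\end{proof}

Summing~\eqref{eq.Segre} over all fragments gives
$P(n+8)\ge3\sum_ap(a)^2\ge3(4P)^2/n$. Thus,
\begin{equation}\label{eq.CS}
P\le n(n+8)/48.
\end{equation}

\subsection{Idea of the proof of Theorem~\ref{th.48}}
For $n=48$, inequality~\eqref{eq.CS} gives only $P\le56$, because it ignores
the numbers $q(a)$. Suppose that $P\ge49$. Then~\eqref{eq.line} forces $Q(a)$
to be large whenever $p(a)\le4$, whereas~\eqref{eq.Hodge} bounds $q(\Gamma)$
from above. The two estimates are incompatible unless there are several
fragments with $p(\Sigma)=18$. For such a fragment, \eqref{eq.sigma} shows that
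$\sigma-11h$ is the class of a quadrangle of lines. This determines so much of
the graph that we can write down a nonzero isotropic vector orthogonal to $h$,
contrary to the Hodge index theorem.

\section{Smooth quartics}\label{S.smooth}

In \S\S\,\ref{s.heavy}--\ref{s.end} we keep the notation of \S\,\ref{S.split}
and assume, for a contradiction, that
\[
n\le48,\qquad P\ge49.
\]

\subsection{Heavy fragments}\label{s.heavy}
Over $\C$, it is well known that $p(a)\le6$. The following weaker bound
suffices, and its proof is independent of the characteristic.

\begin{lemma}\label{lem.8}
One has $p(a)\le8$ for each line $a$.
\end{lemma}

\begin{proof}
Suppose that $p(a)\ge9$, and let $S$ be the set of lines disjoint from $a$.
Then $|S|\le47-27=20$. Since $3p(a)\le47$, there are $k\ge49-15=34$ fragments
not containing $a$. Each of them meets $S$ in a triple $\tau$. The other
fragments through the lines of $\tau$ contain $2(p(\tau)-3)$ distinct lines of
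$S\smallsetminus\tau$. Hence $2(p(\tau)-3)\le17$, that is, $p(\tau)\le11$.
Therefore,
\[
\frac{(3k)^2}{20}\le\sum_{s\in S}p(s)^2=\sum_\tau p(\tau)\le11k.
\]
This gives $k\le24$, a contradiction.
\end{proof}

By~\eqref{eq.Segre}, each fragment has $p(\Sigma)\le18$. We call $\Sigma$
\emph{heavy} if $p(\Sigma)=18$. Let $t(a)\le p(a)$ be the number of heavy
fragments containing $a$. Then~\eqref{eq.line} yields
\[
p(Q(a))\ge49-p(a)\bigl(15-p(a)\bigr)-t(a).
\]
Explicitly, we have the following lower bounds for $p(Q(a))$:
\begin{equation}\label{eq.table}
\begin{array}{l|ccccc}
p(a)&0&1&2&3&4\\\hline
\text{in general}&49&34&21&10&1\\
\text{if $t(a)=0$}&49&35&23&13&5
\end{array}
\end{equation}

\begin{lemma}\label{lem.heavy}
If $\Sigma$ is a heavy fragment, then $n=48$ and the lines of $\Sigma$ have
types $(4,1)$, $(4,1)$, $(5,0)$, $(5,0)$.
\end{lemma}

\begin{proof}
By~\eqref{eq.Segre}, we have $q(\Sigma)=n-46\le2$. By~\eqref{eq.table} and
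Lemma~\ref{lem.8}, a line with $q(a)\le2$ has $p(a)\ge5-q(a)$. Summing over
$\Sigma$ gives $18\ge20-q(\Sigma)$. Hence $q(\Sigma)=2$, $n=48$, and
$p(a)=5-q(a)$ for all $a\in\Sigma$.

It remains to exclude the case where one line $a\in\Sigma$ has type $(3,2)$ and
the others have type $(5,0)$. Let $Q(a)=\{a',a''\}$; these two lines are
disjoint. By~\eqref{eq.sigma}, we have $\sigma=11h+2a+a'+a''$, so that
$\val a'=\val a''=13$. Then $p(Q(a))\le4+4$, contrary to~\eqref{eq.table}.
\end{proof}

We call a line \emph{special} if it has type $(4,1)$ and lies in a heavy
fragment. Let $m$ be the number of special lines.

\begin{lemma}\label{lem.m}
One has $m\ge8n+4P-\sigma^2$. In particular, there is a heavy fragment, and
$n=48$.
\end{lemma}

\begin{proof}
For a line $a$ with $p(a)\le4$, let $r(a)$ be the number of lines $b\in Q(a)$
with $p(b)\ge5$. By Lemma~\ref{lem.8}, we have $p(Q(a))\le4(q(a)+r(a))$. If $a$
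is not special, then $t(a)=0$ by Lemma~\ref{lem.heavy}, and the last row
of~\eqref{eq.table} gives
\[
q(a)+r(a)\ge10-2p(a).
\]
If $a$ is special, this inequality fails by at most $1$. A line $b$ with
$p(b)\ge5$ is counted in at most $q(b)$ of the numbers $r(a)$, and it has
$10-2p(b)\le0$. Therefore,
\[
q(\Gamma)\ge\sum_{p(a)\le4}\bigl(q(a)+r(a)\bigr)
 \ge\sum_{a\in\Gamma}\bigl(10-2p(a)\bigr)-m=10n-8P-m.
\]
Now~\eqref{eq.Hodge} gives $m\ge8n+4P-\sigma^2\ge196+8n-n^2/4\ge4$. Hence there
is a heavy fragment, and $n=48$ by Lemma~\ref{lem.heavy}.
\end{proof}

\subsection{Special quadrangles}\label{s.quadrangles}
Put $f:=\sigma-11h$. Then
\begin{equation}\label{eq.val}
f\cdot h=4,\qquad \val v=13+f\cdot v\quad\text{for all $v\in\Gamma$}.
\end{equation}
We have $\sigma^2=572+f^2$, so Lemma~\ref{lem.m} gives
\begin{equation}\label{eq.m}
m\ge8-f^2.
\end{equation}
Let $\Sigma$ be a heavy fragment. Let $a,b$ be its special lines, and let
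$Q(a)=\{a'\}$ and $Q(b)=\{b'\}$. The lines $a'$ and $b'$ are distinct and lie
outside $\Sigma$, and $a\cdot b'=a'\cdot b=0$. By~\eqref{eq.sigma},
\begin{equation}\label{eq.f}
f=a+b+a'+b',\qquad\text{so that}\quad f^2=2a'\cdot b'-2.
\end{equation}

\begin{lemma}
One has $f^2=0$.
\end{lemma}

\begin{proof}
Otherwise $f^2=-2$, and $a'\cdot b'=0$ for every heavy fragment. Then $a',b'$
are the only lines having negative product with $f$, and $a,b$ are the only
lines having negative product with $f-a'-b'$. Thus, the pair $\{a,b\}$ does not
depend on $\Sigma$. Hence $m=2$, contrary to~\eqref{eq.m}.
\end{proof}

So, for every heavy fragment, the lines $a,b,b',a'$ form a \emph{quadrangle},
that is, an induced $4$-cycle. We call the quadrangles obtained in this way
\emph{special}. The four lines of such a quadrangle are orthogonal to $f$. Any
other line meets at most one of $a,a'$ and at most one of $b,b'$. Hence
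\[
\Gamma=\Gamma_0\sqcup\Gamma_1\sqcup\Gamma_2,\qquad
\Gamma_i:=\{v\in\Gamma\mid f\cdot v=i\},
\]
where each $\Gamma_i$ is regarded as an induced subgraph. By~\eqref{eq.f}, each
special quadrangle is a connected component of $\Gamma_0$. Since $m\ge8$, there
are at least two special quadrangles.

As $f\cdot h=4$, the products of $f$ with the lines of a fragment are
\begin{equation}\label{eq.patterns}
(1,1,1,1),\qquad(0,1,1,2),\qquad\text{or}\qquad(0,0,2,2).
\end{equation}
In the last case we call the fragment \emph{even}.

\begin{lemma}\label{lem.extremal}
One has $P=49$, $|\Gamma_0|=14$, $|\Gamma_2|=10$ and $p(\Gamma_0)=50$, and all
lines of $\Gamma_2$ have type $(5,0)$. For each special quadrangle
$a,b,b',a'$, the following holds\/\textup:
\begin{enumerate}
\item\label{i.Gamma2}
each of the edges $ab$, $a'b'$ lies in an even fragment, and these two
fragments contain four lines of $\Gamma_2$\textup; of the other six lines of
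$\Gamma_2$, three meet $a$ and $b'$, and three meet $a'$ and $b$\textup;
\item\label{i.41}
all four lines $a,b,a',b'$ have type $(4,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A line of $\Gamma_2$ meets exactly two lines of the quadrangle, one of $a,a'$
and one of $b,b'$. Exactly two lines meet both $a$ and $b$. At most two meet
both $a'$ and $b'$, and there are none unless $a'b'$ lies in a fragment. The
common neighbors of $a$ and $b'$ are $a'$ and one line in each of the four
fragments through $a$, one of these four lines being $b$. Thus, exactly three
of them lie in $\Gamma_2$. The same holds for $a'$ and $b$. Hence
$|\Gamma_2|\le10$.

We have $|\Gamma_1|+2|\Gamma_2|=f\cdot\sigma=44$. By~\eqref{eq.val}, we have
$p\le4$ on $\Gamma_1$ and $p\le5$ on $\Gamma_2$. Multiplying~\eqref{eq.Ph} by
$f$, we obtain
\[
196\le4P=p(\Gamma_1)+2p(\Gamma_2)\le4|\Gamma_1|+10|\Gamma_2|
 =176+2|\Gamma_2|\le196.
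\]
So equality holds throughout: $P=49$, $|\Gamma_2|=10$, $|\Gamma_1|=24$, and
$p=4$ on $\Gamma_1$, $p=5$ on $\Gamma_2$. This proves everything
except~\eqref{i.41}.

Let $\Sigma$ be the heavy fragment containing $a$ and $b$. The other three
fragments $\Sigma'\ni a$ contain no line of $\Gamma_0$ other than $a$.
By~\eqref{eq.patterns}, they have $p(\Sigma')=4+4+4+5=17$. Now~\eqref{eq.line}
reads $49+24=p(a')+18+3\cdot17$, so $p(a')=4$. Since $\val a'=13$, the line
$a'$ has type $(4,1)$. The same argument applies to $b'$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th.48}}\label{s.end}
Fix two distinct special quadrangles $F_1,F_2$ and put
\[
W:=\Gamma_0\smallsetminus(F_1\cup F_2),\qquad
\omega:=\sum_{w\in W}w,\qquad \gamma:=\sum_{c\in\Gamma_2}c.
\]
By Lemma~\ref{lem.extremal}, we have $|W|=6$ and $p(W)=50-32=18$.

A line $v\in F_1$ has type $(4,1)$, and $Q(v)=\{v'\}$ with $v'\in F_1$. Hence
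\[
\sum_{\ell\in\Gamma}(v\cdot\ell)\,\ell=-2v+4(h-v)+v'.
\]
Summing over $v\in F_1$, we get $\sum_\ell(f\cdot\ell)\,\ell=16h-5f$. The left
hand side equals $\sigma+\gamma-(2f+\omega)$, and $\sigma=11h+f$. Thus,
\begin{equation}\label{eq.gamma}
\gamma=\omega+5h-4f.
\end{equation}
For $v\in\Gamma_i$, $i=0,2$, let $j(v)$ be the number of neighbors of $v$ in
$\Gamma_i$. By~\eqref{eq.gamma} and the definition of $\gamma$, respectively,
\begin{equation}\label{eq.j}
\gamma\cdot v=j(v)+3\quad\text{for $v\in\Gamma_0$},\qquad
\gamma\cdot v=j(v)-2\quad\text{for $v\in\Gamma_2$}.
\end{equation}

\begin{lemma}\label{lem.structure}
The graph $\Gamma_2$ consists of a quadrangle and a set $C$ of six isolated
vertices. Each line of $C$ meets exactly one line of $W$, and each line of $W$
meets exactly one line of $C$.
\end{lemma}

\begin{proof}
Put $f_0:=f$ and $f_2:=2h-f$. For $i=0,2$, we have $f_i^2=0$ and
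$f_i\cdot h=4$, and $\Gamma_i$ is the set of lines orthogonal to $f_i$.
By~\eqref{eq.patterns}, the graph $\Gamma_i$ has no triangles. If
$v_1,v_2,v_3$ is a path in $\Gamma_i$, the class $v_4:=f_i-v_1-v_2-v_3$ has
square $-2$ and degree $1$, so it is a line. The four lines form a quadrangle
with the sum $f_i$, which is therefore a component of $\Gamma_i$. Thus,
$j(v)\le2$, and $j(v)=2$ only if $v$ lies in such a quadrangle.

Summing~\eqref{eq.j} over an even fragment gives $10=\gamma\cdot h=2+\sum j(v)$.
Hence all four lines of an even fragment have $j=2$.

We claim that each edge of $\Gamma_2$ or $W$ lies in an even fragment. For
$\Gamma_2$, this follows from~\eqref{eq.patterns}, since $q=0$ on $\Gamma_2$.
For $w\in W$, let $j'(w)\le j(w)$ be the number of even fragments through $w$.
Each neighbor of $w$ in $\Gamma_2$ shares a fragment with $w$, so
\eqref{eq.patterns} gives $\gamma\cdot w=p(w)+j'(w)$. We compare this
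with~\eqref{eq.j} and sum over $W$. Since $p(W)=18=3|W|$, we get $j'=j$ on $W$,
which proves the claim.

It follows that each component of $\Gamma_2$ or $W$ is a quadrangle or an
isolated vertex. As $|W|=6$, there is an isolated vertex $w\in W$, and it has
$\gamma\cdot w=3$. Each quadrangle in $\Gamma_2$ contributes $f_2\cdot w=2$ to
this product, so there is at most one such quadrangle. On the other hand,
distinct even fragments contain distinct edges of $\Gamma_2$, and
Lemma~\ref{lem.extremal}\eqref{i.Gamma2} provides four even fragments, two for
each of $F_1,F_2$. Hence $\Gamma_2$ has exactly one quadrangle, and there are
no other even fragments. In particular, $W$ has no edges.

Each $w\in W$ therefore meets $\gamma\cdot w-f_2\cdot w=1$ line of $C$. For
$c\in C$, relation~\eqref{eq.gamma} gives $\omega\cdot c=-2-5+8=1$.
\end{proof}

Write $F_k=\{a_k,b_k,b_k',a_k'\}$, $k=1,2$, in the notation
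of~\eqref{eq.f}, and put
\[
u_k:=a_k+b_k'-a_k'-b_k.
\]
Then $u_k^2=-16$ and $u_k\cdot h=u_1\cdot u_2=0$. The lines of $C$ lie in no
even fragment. Hence, by Lemma~\ref{lem.extremal}\eqref{i.Gamma2}, each $u_k$
has product $2$ with three lines of $C$ and product $-2$ with the other three.
Consequently, the pair $(u_1\cdot c,u_2\cdot c)$, $c\in C$, takes the values
$(2,2)$ and $(-2,-2)$ the same number $\nu$ of times. Changing the sign of
$u_2$ replaces $\nu$ with $3-\nu$, so we may assume that $\nu\ge2$.

Choose two lines $c_1,c_2\in C$ with the value $(2,2)$ and two lines
$c_3,c_4\in C$ with the value $(-2,-2)$, and let
\[
e:=u_1+u_2+2(c_1+c_2-c_3-c_4).
\]
Then $e\cdot h=0$ and $e^2=-32+64-32=0$. By the Hodge index theorem, $e=0$.
However, the line $w\in W$ that meets $c_1$ is disjoint from $F_1$, $F_2$ and
$c_2,c_3,c_4$, so that $e\cdot w=2$. This contradiction proves
Theorem~\ref{th.48}.\qed

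\subsection{Proof of Theorem~\ref{th.main}}\label{s.proof.main}
The table follows from Theorems~\ref{th.48} and~\ref{th.large}. By
\cite[Table~1]{DIS}, the quartic $X_{56}$ has $8$ lines of type $(4,6)$,
$32$ of type $(4,4)$ and $16$ of type $(2,8)$. Hence $\Hnum(X_{56})=48$
by~\eqref{eq.Ph}.\qed

\subsection{Proof of Corollary~\ref{cor.real}}\label{s.real}
Let $X$ be a smooth real quartic with more than $48$ real fragments. Recall
that $p(a)\le6$ and $\val a\le20$ for each line $a$, see~\cite{RS,DIS}. A
non-real line lies in at most one real plane.

Suppose that a real fragment $\Sigma$ contains a non-real line $a$. Every other
real fragment contains a neighbor $b$ of $a$. If $b$ is real, it also meets
$\bar a$, so it is one of the two remaining lines of $\Sigma$. If $b$ is not
real, it determines the fragment. Thus, there are at most $1+2\cdot5+20<48$
real fragments, a contradiction.

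So all real fragments consist of real lines. The real lines are those in the
primitive sublattice $S\subset\NS(X)$ on which complex conjugation acts as
$-1$, and $h\in S$. By Theorem~\ref{th.periods}, the graph of real lines is the
Fano graph of a smooth complex quartic. By Theorem~\ref{th.main}, this graph
has at least $56$ vertices. Finally, by \cite[Corollary~1.3]{DIS}, a smooth
real quartic with more than $52$ real lines is projectively equivalent over
$\R$ to $Y_{56}$, all of whose lines are real.\qed

\section{Singular quartics}\label{S.singular}

In view of Theorem~\ref{th.main}, to prove Theorem~\ref{th.singular} we must
show that $P<72$ for a singular complex quartic $X$ with finitely many lines.
As before, $n$ is the number of lines, a fragment is a set of four distinct
coplanar lines, $P$ is the number of fragments, and $p(\ell)$ is the number of
fragments containing $\ell$. Two lines lie in at most one fragment, and
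$\sum p(\ell)=4P$. We use the following bounds.

\begin{theorem}[see {\cite[Theorem 1.1]{DR.quartics},
\cite[Corollary 1.4]{DR.nonK3}}]\label{th.lines}
If $X$ is singular and all its singularities are simple, then $n\le52$. If $X$
has a non-simple \textup(possibly non-isolated\/\textup) singularity and is not
ruled by lines, then $n\le31$.
\end{theorem}

\subsection{Non-simple singularities}
Suppose that $n\le31$ and $P\ge72$. Since $3p(\ell)\le n-1$ and
$\sum p(\ell)\ge288$, we have $n=31$, and at least nine lines have
$p(\ell)=10$. Each of these nine meets all other lines. They cannot be
coplanar, so they have a common point $x$, and then all $31$ lines pass through
$x$. But the directions of the lines through $x$ form a finite subset of
$\PP^2$ cut out by forms of degree at most $4$, so there are at most $16$ of
them. This is a contradiction.

From now on, all singularities of $X$ are simple. Thus, $n\le52$, and the
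minimal resolution $\tilde X$ is a $K3$-surface. Let $\mu(x)$ be the Milnor
number of a singular point $x$. The sum $\mu:=\sum\mu(x)$ is the number of
exceptional curves in $\tilde X$.

\subsection{Pencils}
The next lemma is the usual Euler characteristic count, cf.~\cite{RS,Veniani}.
Let $s(\ell)$ be the number of singular points of $X$ on a line $\ell$. Let
$p'(\ell)$ be the number of non-split plane sections through $\ell$ that have
at least two components other than $\ell$.

\begin{lemma}\label{lem.Euler}
One has $s(\ell)\le3$ and $3p(\ell)+2p'(\ell)\le24-\mu+s(\ell)$. In particular,
$p(\ell)\le8$.
\end{lemma}

\begin{proof}
Since $\tilde X$ is not uniruled, the residual cubic in a general plane through
$\ell$ is smooth. The proper transforms of these cubics are the fibers of an
elliptic fibration $\tilde X\to\PP^1$. The cubic passes through all singular
points on $\ell$, so $s(\ell)\le3$. It has one branch at each of them and
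misses the other singular points. Hence all but at most $s(\ell)$ exceptional
curves lie in fibers. The reducible fibers thus have at least
$3p(\ell)+2p'(\ell)+\mu-s(\ell)$ components in total. The Euler characteristic
of a reducible fiber is at least the number of its components, and the Euler
characteristics of the singular fibers add up to $24$.
\end{proof}

\subsection{Lines through a singular point}\label{s.local}
Let $x$ be a singular point, and let $n_x$ be the number of lines through $x$.
In coordinates $(z_0:z_1:z_2:w)$ with $x=(0:0:0:1)$, the equation of $X$ is
\[
w^2f_2(z)+wf_3(z)+f_4(z)=0.
\]
The lines through $x$ lie in the tangent cone $f_2=0$. A plane section through
$x$ is singular at $x$. Hence, if the plane of a fragment contains $x$, then at
least two lines of the fragment pass through $x$.

If $x$ is not a node, then $\mu(x)\ge2$ and the tangent cone is a union of two
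planes $\Pi_1,\Pi_2$, possibly equal. Each of them contains at most four lines,
so $n_x\le8$. A fragment through $x$ that lies in neither plane has exactly two
lines through $x$, one in $\Pi_1$ and the other in $\Pi_2$.

If $x$ is a node, the conic $K:=\{f_2=0\}\subset\PP^2$ is smooth. Each plane
section through $x$ then has multiplicity $2$ at $x$, so each fragment through
$x$ has exactly two lines through $x$. If, in addition, $n_x\ge7$, then $f_2$
divides $f_3$ by B\'ezout's theorem. After a change of $w$, the equation becomes
\begin{equation}\label{eq.normal}
w^2f_2+f_4=0.
\end{equation}
The lines through $x$ now correspond to the points of the divisor $\Delta$ of
degree $8$ cut on $K$ by $f_4$. Hence $n_x$ is $7$ or $8$.

\begin{lemma}\label{lem.n8}
Let $x$ be a node with $n_x=8$. Then the other singular points of $X$ lie in a
plane not containing $x$, and each line $\ell\ni x$ has $s(\ell)=1$ and
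$p(\ell)\le11-\mu$.
\end{lemma}

\begin{proof}
The curves $f_2=0$ and $f_4=0$ are transversal. Hence, by~\eqref{eq.normal}, a
singular point $y\ne x$ has $f_2(y)\ne0$ and $w(y)=0$. This proves the first
two assertions. Each of the seven planes spanned by $\ell$ and another line
through $x$ cuts on $X$ these two lines and a conic missing $x$. Thus,
$p(\ell)+p'(\ell)\ge7$, and Lemma~\ref{lem.Euler} gives $p(\ell)+14\le25-\mu$.
\end{proof}

\begin{lemma}\label{lem.n7}
If $X$ has a node $x$ with $n_x=7$, then $P\le67$.
\end{lemma}

\begin{proof}
At most $\binom72=21$ fragments pass through $x$. Let $o$ be the double point
of $\Delta$, and let $\ell\ni x$ be the corresponding line. A fragment missing
$x$ lies in a plane $w=\lambda(z)$, and $\lambda^2f_2+f_4=L_1L_2L_3L_4$ for
some linear forms $L_i$. The four lines $L_i=0$ cut $\Delta$ on $K$. So either
one of them is tangent to $K$ at $o$, or two of them pass through $o$.

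Consider the first case. The plane through $x$ over the tangent to $K$ at $o$
contains at most two lines missing $x$, since its section is singular at $x$.
By Lemma~\ref{lem.Euler}, these lines lie in at most $16$ fragments.

In the second case, two lines of the fragment meet $\ell$ at a common point
$y\ne x$. The three lines are not coplanar, so $y$ is singular. There are at
most two such points $y$, and the fragment does not contain $\ell$. If $y$ is a
node, then $n_y\le7$ by Lemma~\ref{lem.n8}, and at most $\binom62=15$ such
fragments pass through $y$. Otherwise there are at most $3\cdot4+1=13$, by the
description of non-nodes above.

In total, $P\le21+16+2\cdot15=67$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.singular}}
Suppose that $P\ge72$. By Lemma~\ref{lem.n7}, no node has $n_x=7$.

First, let $\mu\ge9$. By Lemma~\ref{lem.Euler}, we have $p(\ell)\le5$ unless
$\mu=9$, $s(\ell)=3$ and $p(\ell)=6$. If $\mu=9$, at most $\binom92/3=12$ lines
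have $s(\ell)=3$. Hence $4P\le5\cdot52+12<288$, a contradiction. So $\mu\le8$.

For a fragment $\Sigma$ and a line $v\notin\Sigma$, let $k(\Sigma,v)$ be the
number of lines of $\Sigma$ that share a fragment with $v$. Then
$\sum_vk(\Sigma,v)=3p(\Sigma)-12$. If $k(\Sigma,v)\ge2$, these lines all pass
through the point where $v$ meets the plane of $\Sigma$, and this point is
singular. Let $\theta(x)$ be the sum of $k(\Sigma,v)-1$ over all such pairs
$(\Sigma,v)$ with a given point $x$. Summing over all fragments, we obtain
\[
3\sum_\ell p(\ell)^2\le P(n+8)+\sum_x\theta(x).
\]
Since $p^2\ge11p-30$ for every integer $p$, and since $n\le52$, it follows that
\begin{equation}\label{eq.theta}
\sum_x\theta(x)\ge P(124-n)-90n\ge72\cdot72-90\cdot52=504.
\end{equation}
We now bound $\theta(x)$ from above, using \S\,\ref{s.local}.

Suppose that $x$ is not a node. A fragment in $\Pi_1$ or $\Pi_2$ contributes at
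most $4\cdot3$ to $\theta(x)$. There are at most $16$ other fragments through
$x$, and each contributes at most $6$. Hence $\theta(x)\le120\le60\mu(x)$.

Suppose that $x$ is a node. The fragments through $x$ are the edges of a simple
graph $G_x$ whose vertices are the lines through $x$. A vertex $\ell$ has
valency $p(\ell)$ in $G_x$, and $\theta(x)$ is three times the number of
triangles in $G_x$. If $n_x\le6$, then $\theta(x)\le3\binom63=60\mu(x)$.

There remain the nodes with $n_x=8$. By Lemma~\ref{lem.n8}, they are linearly
independent, so there are at most four of them. Each edge of $G_x$ accounts for
two lines missing $x$, and these pairs are disjoint. Hence $G_x$ has at most
$(52-8)/2=22$ edges. Removing six edges from the complete graph on eight
vertices destroys at least $6\cdot6-\binom62=21$ of its $56$ triangles. Thus,
$\theta(x)\le105$. We also have $\theta(x)\le\sum_{\ell\ni x}\binom{p(\ell)}2$,
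so Lemma~\ref{lem.n8} gives $\theta(x)\le80$ if $\mu=6$ and $\theta(x)\le48$ if
$\mu\ge7$.

Altogether,
\[
\sum_x\theta(x)\le
\begin{cases}
60\cdot5+4\cdot45=480&\text{if $\mu\le5$},\\
60\cdot6+4\cdot20=440&\text{if $\mu=6$},\\
60\cdot8=480&\text{if $\mu=7$ or $8$}.
\end{cases}
\]
This contradicts~\eqref{eq.theta}.\qed

\section{Positive characteristic}\label{S.char}

We use two standard facts about a $K3$-surface $X$ over $\Bbbk$, see
\cite[\S\,3.1]{supersingular}. If $X$ is not supersingular, then $\NS(X)$ has
rank at most $20$ and embeds primitively into the $K3$-lattice~\cite{LM}. If
$X$ is supersingular, the reduction of $\NS(X)$ modulo $\chr\Bbbk$ has a
radical of dimension at least $2$, see~\cite{Artin}.

\subsection{Quartics: proof of Theorem~\ref{th.char}}\label{s.char}
By \cite[Theorems 1.1--1.3]{supersingular}, the number $n$ of lines on a smooth
quartic $X$ is restricted as follows.
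\begin{itemize}
\item If $\chr\Bbbk=2$ or $3$ and $X$ is not supersingular, then $n\le60$.
\item If $\chr\Bbbk=2$ and $X$ is supersingular, then $n\le40$.
\item If $\chr\Bbbk=3$, then $n\le112$, and the Fermat quartic has $112$ lines,
all of type $(10,0)$.
\end{itemize}
If $X$ is not supersingular, then $\Fn X$ is the Fano graph of a smooth complex
quartic by Theorem~\ref{th.periods}, and Theorem~\ref{th.main} applies. If $X$
is supersingular and $\chr\Bbbk=2$, then Theorem~\ref{th.48} applies. This
proves the first assertion, and it gives $\Hnum(X)\le60$ in characteristic~$2$.

A smooth quartic with $60$ lines in characteristic $2$ is found
in~\cite{RS.2}. It is not supersingular, so it has the Fano graph of a complex
quartic with $60$ lines. By \cite[Theorem~1.1]{DIS}, this is the graph of
$X_{60}'$ or $X_{60}''$, and hence it has $60$ fragments. In characteristic
$3$, inequality~\eqref{eq.CS} gives $\Hnum(X)\le280$, and the Fermat quartic
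attains this bound by~\eqref{eq.Ph}.\qed

\subsection{Higher degrees: proof of Theorem~\ref{th.30}}\label{s.30}
Let $\Sigma$ be the dual graph of the split section, and let $A$ be its
adjacency matrix. Since $h=\sum_{v\in\Sigma}v$, the graph is $3$-regular. The
Gram matrix $A-2I$ has only one positive eigenvalue, so $\Sigma$ is connected
and the second largest eigenvalue of $A$ is at most $2$. By~\cite{CKNV}, such a
graph has at most $30$ vertices, and the only one with $30$ vertices is the
Tutte--Coxeter graph. Hence $2d=30$ and $\Sigma$ is this graph. It is vertex
transitive, and its spectrum is $\pm3$, $(\pm2)^9$, $0^{10}$.

The lattice $\Lambda\subset\NS(X)$ generated by $\Sigma$ contains $h$, so it is
nondegenerate. Thus, $\Lambda\cong\Z\Sigma/\ker$ has rank $21$, and the kernel
of $A-2I$ consists of linear relations between the lines of $\Sigma$. By
transitivity, each line of $\Sigma$ occurs in a relation. A line outside
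$\Sigma$ would meet exactly one line of $\Sigma$, which is therefore
impossible. Hence $\Fn X=\Sigma$.

\subsubsection{Existence}
Dolgachev and Kond\=o~\cite{DK} construct a $K3$-surface $Y$ in characteristic
$2$ with $42$ smooth rational curves whose dual graph is the incidence graph of
the points and lines of $\PP^2(\mathbb F_4)$. This graph has the spectrum
$\pm5$, $(\pm2)^{20}$, so the curves generate a sublattice $M\subset\NS(Y)$ of
rank $22$.

Fix a hyperoval in $\PP^2(\mathbb F_4)$. Let $a_1,\dots,a_6$ be the curves
corresponding to its points, and let $b_1,\dots,b_6$ be those corresponding to
the six lines that miss it. These twelve curves are pairwise disjoint, and each
of the other $30$ curves meets exactly two of them. (The same partition of the
$42$ curves appears in~\cite{KK}.) The $30$ curves form a $3$-regular graph,
which, by the eigenvalue argument above, is the Tutte--Coxeter graph $\Sigma$.
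They generate a copy of $\Lambda$. Their sum $h$ has product $1$ with each of
them, so $h$ is nef and $h^2=30$.

The vector $u:=\sum a_i+\sum b_i-2h$ is orthogonal to $\Lambda$, and
$u\cdot a_1=-12$, $u^2=-144$. Hence any class $e\in\NS(Y)$ orthogonal to
$\Lambda$ equals $-tu/12$, where $t=e\cdot a_1\in\Z$, and $e^2=-t^2\ne-2$. An
irreducible curve orthogonal to $h$ would be a $(-2)$-curve orthogonal to
$\Lambda$. So there is no such curve, and $h$ is ample.

Suppose that $h$ is not very ample. By Reider's theorem, which holds for
$K3$-surfaces in every characteristic~\cite{SB}, there is an effective divisor
$E$ with $E^2=0$ and $1\le E\cdot h\le2$. By the Riemann--Roch theorem, $|E|$
has a nonzero moving part $E'$; it is nef, and $E'\cdot h\le2$. Hence at least
$28$ curves of $\Sigma$ are orthogonal to $E'$. The sum of any $28$ curves of
$\Sigma$ has square at least $22$, which contradicts the Hodge index theorem.
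Thus, $|h|$ embeds $Y$ as a surface of degree $30$, and $\Sigma$ is a split
hyperplane section.

\subsubsection{The characteristic}
We claim that $|\det\Lambda|$ is a power of $2$. The determinant of a
nondegenerate lattice divides the product of the nonzero eigenvalues of the
Gram matrix of any finite generating set. Indeed, this matrix is $B^tGB$, where
$G$ is the Gram matrix of a basis and $B$ is integral, and the product equals
$\det G\cdot\det(BB^t)$. Hence $\det\Lambda$ divides $5\cdot2^{28}$, and
$\det M$ divides $21\cdot2^{40}$.

For a line $L\subset\PP^2(\mathbb F_4)$, the class $2L+\sum_{x\in L}x\in M$ has
product $0$ with the curves corresponding to points and product $1$ with those
corresponding to lines. So it does not depend on $L$. Comparing a secant of the
hyperoval with a line missing it, we get $a_i+a_j\equiv2b_k\bmod\Lambda$ for
all $i\ne j$ and all $k$. Therefore, the index of $\Lambda+\Z a_1$ in $M$ is a
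power of $2$. The projection of $a_1$ to $\Q u$ is $u/12$, which has square
$-1$, so $\det(\Lambda+\Z a_1)=-\det\Lambda$. It follows that $|\det\Lambda|$
and $|\det M|$ have the same odd part, and the claim follows.

Now let $X$ be any surface as in the theorem. Since $\NS(X)\supset\Lambda$ has
rank at least $21$, the surface is supersingular. If $\chr\Bbbk\ne2$, the claim
shows that the intersection form has rank at least $21$ modulo $\chr\Bbbk$.
This is impossible, as its radical has dimension at least $2$. Hence
$\chr\Bbbk=2$.\qed

\end{document}
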